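\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}[lemma]{Observation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Short Proofs for Stable Matching with Interviews}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When agents in a two-sided market learn their preferences through interviews, few interviews are needed to reach stability. Ashlagi, Chen, Roghani and Saberi showed that, with high probability, $O(\log^2 n)$ adaptively chosen interviews per agent suffice for an interim stable matching, whatever the public values. They also showed that $O(\log^3 n)$ interviews fixed in advance suffice in tiered markets. We give short, self-contained proofs of both results.

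In the adaptive setting, we show that the market breaks into small blocks that never interview one another. The break points can be read off a sequence of independent geometric random variables. This improves the bound to the optimal $O(\log n)$ per agent and shows that the expected total is $O(n)$. In the non-adaptive setting, a single rule handles all tier sizes.
\end{abstract}

\section{Introduction}

An employer and a job seeker usually have to meet before either knows how good a match they would make. Meetings are costly, so it is natural to ask how many of them a market needs before it can settle on a stable outcome.

Ashlagi, Chen, Roghani and Saberi~\cite{ACRS} posed this question for $n$ applicants and $n$ positions. Each agent has a public value, and an interview reveals a random correction to that value on each side. The goal is an \emph{interim stable} matching: partners have interviewed, and no pair blocks given what has been observed. Their main result is that polylogarithmically many interviews per agent are enough, adaptively in general markets and non-adaptively in tiered ones.

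This paper reproves both parts, using variants of their algorithms, and strengthens the first. The only outside results we use are the correctness of deferred acceptance and a Chernoff bound.

\subsection{Approach}

\paragraph{Adaptive algorithm:} We run deferred acceptance, admit the applicants from best to worst, and hold an interview only when a proposal calls for one.

\begin{theorem*}[See Theorem~\ref{thm:adaptive}]
For arbitrary public values, an \textbf{adaptive} algorithm always finds an interim stable matching. With high probability no agent has more than $O(\log n)$ interviews, and each agent has $O(1)$ interviews in expectation.
\end{theorem*}

The analysis in~\cite{ACRS} bounds separately how far up and how far down the ranking an agent can interview. The difficult direction follows a displaced applicant through contests at $\Theta(\log^2 n)$ positions. We never follow an individual applicant. Each position needs only a geometric number of interviews to see one that pleases both parties. A simple condition on these numbers forces the top $t$ applicants and the top $t$ positions to interview only each other. The condition holds at a constant fraction of the indices $t$, with short gaps, and this bounds the interviews on both sides at once.

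\paragraph{Non-adaptive algorithm:} In a tiered market, interviews affect preferences only within a tier.

\begin{theorem*}[See Theorem~\ref{thm:nonadaptive}]
In \textbf{tiered markets}, a \textbf{non-adaptive} algorithm gives each agent $O(\log^3 n)$ interviews and finds an interim stable matching with high probability.
\end{theorem*}

As in~\cite{ACRS}, we clear the tiers from the top, looking $\Theta(\log^2 n)$ agents ahead and $\Theta(\log^3 n)$ agents back. That paper distinguishes three cases according to tier sizes, and it uses random interview graphs together with a theorem of Pittel~\cite{Pittel92}. We repeat one step: each side sends a bounded number of unmatched agents from its top tier, and these agents are matched stably. Only agents with nearby indices ever interview, so the bound on the number of interviews is immediate.

\subsection{Related literature}

From~\cite{ACRS} we take the model, the idea of placing interviews inside deferred acceptance~\cite{GS}, and the use of interviews that please both parties. The survival estimate in Lemma~\ref{lem:late} is also theirs.

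The closest later work is by Babaioff, Gil and Romm~\cite{BGR}. When all agents on each side are ex-ante equivalent, they obtain $2+o(1)$ interviews per applicant in expectation and $O(\log n)$ per agent with high probability. They also obtain a linear expected total when just one side is ex-ante equivalent, and they ask whether a linear bound holds in general. Algorithm~\ref{alg:adaptive} is their sequential algorithm with a different tie-breaking rule, and its order of proposals goes back to McVitie and Wilson~\cite{MW}. Our contribution there is the analysis. It proves a linear bound whenever each side agrees on the ex-ante order of the other, a case for which~\cite{BGR} reports simulations. Allman, Ashlagi, Saberi and Yu~\cite{AASY} study interim stability when interviews are generated by signals.

Splitting a random structure at points defined by geometric variables is a standard tool for Mallows permutations~\cite{BB,PT}, and Lemma~\ref{lem:gaps} is a renewal estimate of that kind. Cuts and blocks have also been used for stable matchings with known, correlated preferences~\cite{AHHL,GMM}. The proof of Lemma~\ref{lem:single} adapts the classical deferred-decisions analysis of random markets~\cite{Pittel89,KMP,AKL}.

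\subsection{Our Model}

We use the model of~\cite{ACRS}, with $n\ge2$. The applicants $a_1,\dots,a_n$ have public values $u_1\ge\dots\ge u_n$, and the positions $p_1,\dots,p_n$ have public values $v_1\ge\dots\ge v_n$. An interview between $a_i$ and $p_j$ reveals two \emph{noise} terms, $\epsilon^A_{ij}$ and $\epsilon^P_{ji}$. All noise terms are independent and symmetric about zero. The \emph{observed utilities} of $a_i$ for $p_j$ and of $p_j$ for $a_i$ are
\[
(v^o_{ij},\,u^o_{ji})=
\begin{cases}
(v_j+\epsilon^A_{ij},\ u_i+\epsilon^P_{ji}) & \text{if they have interviewed,}\\
(v_j,\ u_i) & \text{otherwise.}
\end{cases}
\]
Being unmatched has utility $-\infty$. A pair \emph{blocks} a matching if each member has strictly higher observed utility for the other than for its assignment. A matching is \emph{interim stable} if every matched pair has interviewed and no pair blocks.

Call an interview \emph{good} if both noise terms are non-negative. This has probability at least $1/4$.

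\section{An Adaptive Algorithm}

\begin{theorem}\label{thm:adaptive}
Algorithm~\ref{alg:adaptive} always returns an interim stable matching. There is an absolute constant $z>1$ such that, for every agent and every integer $L\ge1$, the agent has $2L$ or more interviews with probability at most $2z^{-L}$. In particular, the expected total number of interviews is $O(n)$, and with probability at least $1-1/n$ every agent has $O(\log n)$ interviews.
\end{theorem}

Phase $t$ of the algorithm admits $a_t$ and continues until $a_1,\dots,a_t$ are all matched. At most one of them is unmatched at any moment. We write $w_j$ for the observed utility of $p_j$ for its current assignment, so initially $w_j=-\infty$.

\medskip
\begin{algorithm}[H]
\caption{Deferred Acceptance with Interviews on Demand}\label{alg:adaptive}
\For{$t=1$ \KwTo $n$}{
  \While{some $a_i$ with $i\le t$ is unmatched}{
    $a_i$ \emph{visits} the position $p_j$ with the largest $v^o_{ij}$ among those that have not rejected $a_i$, with ties going to the smallest $j$.\\
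    \uIf{$a_i$ and $p_j$ have not interviewed and $u_i>w_j$}{$a_i$ and $p_j$ interview.}
    \uElseIf{$u^o_{ji}>w_j$}{$p_j$ rejects its current partner, if any, and is matched to $a_i$.}
    \Else{$p_j$ rejects $a_i$.}
  }
}
\Return the current matching.
\end{algorithm}

\subsection{Analysis of Algorithm~\ref{alg:adaptive}}

Note that $w_j$ never decreases, so a matched position stays matched. We need two more properties of the algorithm.

\begin{observation}\label{obs:visits}
(a) An applicant who has visited a position has visited all positions of smaller index.

(b) When $a_i$ first visits $p_j$, either $w_j\ge u_i$ already or they interview. If the interview is good, the next step matches them and makes $w_j\ge u_i$.
\end{observation}
\begin{proof}
A position that $a_i$ has not visited has not rejected $a_i$ and is still seen at its public value. So first visits occur in order of index, which gives (a). A good interview does not lower $v^o_{ij}$, so $a_i$ visits $p_j$ again at once. It is accepted because $u^o_{ji}\ge u_i>w_j$.
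\end{proof}

We draw the noise of a pair only when that pair interviews. Give each position an infinite sequence of independent coins, each showing heads with probability $1/4$. The noise of a pair has a law that is a mixture, with weight $1/4$, of its law conditioned on being good and, with weight $3/4$, of some other law. At the $k$th interview of $p_j$, draw from the first component if the $k$th coin of $p_j$ shows heads, and from the second otherwise. This does not change the distribution of the run.

Let $g_j$ be the index of the first head of $p_j$. Then \emph{the $g_j$th interview of $p_j$, if it takes place, is good}. The $g_j$ are independent, with $\Pr[g_j>k]=(3/4)^k$. Extend them to an i.i.d.\ sequence indexed by all integers, and call an integer $t$ a \emph{cut} if
\[
g_{t+1}=1\qquad\text{and}\qquad g_j\le t-j+1\quad\text{for all } j\le t .
\]

\begin{lemma}\label{lem:cut}
If $t$ is a cut, no agent of index at most $t$ ever interviews an agent of index greater than $t$.
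\end{lemma}
\begin{proof}
We may assume $1\le t<n$. Consider the end of phase $t$, and fix $j\le t$. Of the $t$ matched applicants, at least $t-j+1\ge g_j$ hold positions of index $j$ or more, and all of these have visited $p_j$. Either one of them was refused an interview there, or $p_j$ has held $g_j$ interviews and hence a good one. In both cases Observation~\ref{obs:visits}(b) gives $w_j\ge u_i$ for some $i\le t$. Thus
\begin{equation}\label{eq:closed}
w_j\ge u_t\qquad\text{for all } j\le t .
\end{equation}

In particular $p_1,\dots,p_t$ are matched. Their partners are $a_1,\dots,a_t$, so $p_{t+1}$ is unmatched. It has therefore never been visited: since $g_{t+1}=1$, its first visitor would have had a good interview and been accepted. By Observation~\ref{obs:visits}(a), no later position has been visited either. So no interview has crossed $t$ so far.

From now on, \eqref{eq:closed} makes $p_1,\dots,p_t$ reject every $a_i$ with $i>t$ without an interview. Hence $a_1,\dots,a_t$ are never displaced and never interview again.
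\end{proof}

\begin{lemma}\label{lem:gaps}
There is an absolute constant $z>1$ such that any $L$ consecutive integers contain no cut with probability at most $z^{-L}$.
\end{lemma}
\begin{proof}
Let $\pi_L$ be this probability, which does not depend on where the integers lie, and put $\pi_L=1$ for $L\le0$. Let $t$ be the largest of the $L$ integers. Test whether $t$ is a cut by reading $g_{t+1},g_t,g_{t-1},\dots$ in this order, stopping at the first violated condition. For $k\ge0$, let $f_k$ be the probability that we stop at $g_{t+1-k}$. Then $f_k\le(3/4)^k$, and
\[
\sum_{k\ge0}f_k=1-\frac14\prod_{k\ge1}\bigl(1-(3/4)^k\bigr)<1 .
\]
The series $\sum_k f_kz^{k+1}$ is continuous on $[1,4/3)$, so it is at most $1$ for some $z>1$.

If we stop at $g_{t+1-k}$, then whether any of $t-k-1,\,t-k-2,\dots$ is a cut depends only on unread variables. The bound $\pi_L\le z^{-L}$ is trivial for $L\le 0$, and for $L\ge1$ induction gives
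\[
\pi_L\le\sum_{k\ge0}f_k\,\pi_{L-k-1}\le z^{-L}\sum_{k\ge0}f_kz^{k+1}\le z^{-L}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
Fix an agent of index $i$. With probability at least $1-2z^{-L}$, each of the intervals $[i-L,i-1]$ and $[i,i+L-1]$ contains a cut. By Lemma~\ref{lem:cut}, the agent then interviews only agents between these cuts, and there are fewer than $2L$ of those. Summing over $L$ gives $O(1)$ interviews in expectation. Taking $L=\lceil\log_z(4n^2)\rceil$ and a union bound over the $2n$ agents gives the high-probability bound.

Correctness is the usual argument for deferred acceptance. A position that has rejected someone is matched, so an unmatched applicant cannot have been rejected by all $n$ positions. Each pair has at most one interview, one acceptance and one rejection, so the algorithm ends, with everyone matched. A pair that has not interviewed reaches the second test only when $u^o_{ji}=u_i\le w_j$, so it is never matched. Finally, take any pair $(a_i,p_j)$. If $p_j$ rejected $a_i$, then $u^o_{ji}\le w_j$ from that moment on. If not, $p_j$ was available at the last visit of $a_i$, so $a_i$ weakly prefers its partner. In neither case does the pair block.
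\end{proof}

\begin{remark}
The proof does not need the agents to share the same public values. It is enough that every agent's ex-ante utilities are non-increasing in the index of the partner, and that each interview is good with probability at least $1/4$. In \eqref{eq:closed}, replace $u_t$ by the ex-ante utility of $p_j$ for $a_t$.
\end{remark}

\begin{remark}
The order $\log n$ is optimal; this lower bound is stated in~\cite{ACRS}. Let all public values be equal, let the noise be i.i.d.\ and continuous, and put $d=\lfloor\frac13\log_2n\rfloor$. Draw in advance the noise that each agent will see in its first $d$ interviews, and call the agent unlucky if all $d$ values are negative. With high probability each side has more than $d$ unlucky agents. If nobody has more than $d$ interviews, some unlucky applicant and unlucky position have not met. They block any matching of interviewed pairs.
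\end{remark}

\section{A Non-Adaptive Algorithm for Tiered Markets}

In a tiered market, each side is divided into \emph{tiers} of consecutive indices. Agents in one tier have the same public value, and a higher tier is preferred to a lower one whatever the interviews reveal. The noise terms on each side are identically distributed. If they have atoms, we break ties by independent random labels on the pairs; a matching that is stable after tie-breaking is also stable before it. All interviews must be scheduled before any noise is seen. Put
\[
N=\lceil5\log_2n\rceil,\qquad \delta=8N^2,\qquad \theta=(N+1)\delta ,
\]
so that $e^{-N}\le2^{-N}\le n^{-5}$.

We use two standard facts. First, deferred acceptance on a set of acceptable pairs returns a matching that no acceptable pair blocks, and the result does not depend on the order of proposals~\cite{GS,MW}. Second, a binomial variable with mean $m$ is below $m/2$ with probability at most $e^{-m/8}$.

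\subsection{A Single Tier on Each Side}

Call a matched agent \emph{content} if its noise for its partner is non-negative. A content agent does not prefer anyone in its partner's tier whom it has not interviewed. The next lemma also holds with the two sides exchanged.

\begin{lemma}\label{lem:single}
Take $s$ applicants from one tier and $\delta$ positions from one tier, where $s\le\delta\le n$, and let all pairs interview. With probability at least $1-2n^{-3}$, the procedure below finds a stable matching of these agents in which every applicant is content and, if $s=\delta$, so is every position.
\end{lemma}
\begin{proof}
Call $(a_i,p_j)$ acceptable if $\epsilon^A_{ij}\ge0$ and, in the case $s=\delta$, also $\epsilon^P_{ji}\ge0$. The procedure is applicant-proposing deferred acceptance on the acceptable pairs, one proposal at a time. It succeeds if it matches every applicant. The outcome is then stable, since each unacceptable pair contains a content agent whose noise for that pair is negative.

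An applicant has at least $2N^2$ acceptable positions in expectation, so it has fewer than $N^2$ with probability at most $e^{-N^2/4}\le e^{-N}$. It remains to bound the probability that some applicant is rejected $N^2$ times. Condition on the lengths of the applicants' lists. The lists are then independent, uniformly random sequences of distinct positions, and the positions rank their proposers in independent, uniformly random orders. We reveal both as the run proceeds.

Just before any proposal, fewer than $\delta$ applicants are held, so some position has had no proposal. Hence, if a position $p$ receives $N+1$ proposals, it does so before some other position $p'$ receives its first. While $p'$ has had none, each proposal is at least as likely to go to $p'$ as to $p$. So the probability that some position receives $N+1$ proposals is at most $\delta^22^{-N}\le n^{-3}$.

Now stop the run just before any position would receive proposal number $N+1$. Give each position $N$ independent uniform scores, and let its $k$th proposer get the $k$th score. The history before that proposal involves these scores only through the relative order of the first $k-1$. So, given the history, the $k$th score is the largest of all $N$ with probability $1/N$. In that case the proposer is not rejected again in the stopped run. A given applicant is therefore rejected $N^2$ times in the stopped run with probability at most $(1-1/N)^{N^2}\le e^{-N}$.

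The total failure probability is at most $2se^{-N}+n^{-3}\le2n^{-3}$.
\end{proof}

\subsection{An Algorithm for General Tiered Markets}

The schedule is built in rounds, which depend only on the tiers. The counter $t$ will be the number of pairs matched so far. The indices $x$ and $y$ record that $a_1,\dots,a_x$ and $p_1,\dots,p_y$ are certain to be matched.

\medskip
\begin{algorithm}[H]
\caption{Scheduling the Interviews}\label{alg:schedule}
$t,x,y\gets0$.\\
\While{$t<n$}{
  $\alpha\gets\min(t+\delta,\ \text{last index in the tier of }a_{t+1})$.\\
  $\beta\gets\min(t+\delta,\ \text{last index in the tier of }p_{t+1})$.\\
  Schedule every $(a_i,p_j)$ with $\max(x,t-\theta)<i\le\alpha$ and $\max(y,t-\theta)<j\le\beta$.\\
  \lIf{$\alpha\le\beta$}{$x\gets\alpha$}
  \lIf{$\beta\le\alpha$}{$y\gets\beta$}
  $t\gets\min(\alpha,\beta)$.
}
\end{algorithm}
\medskip

After the interviews, we go through the same rounds again to form the matching. The \emph{participants} of a round are the unmatched applicants of index at most $\alpha$ and the unmatched positions of index at most $\beta$. If one side has $\delta$ participants, we match the participants by the procedure of Lemma~\ref{lem:single}. If neither side does, or if that procedure fails, we use ordinary deferred acceptance. All these matches are final.

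For the analysis, let each round read the noise of all pairs of its participants, scheduled or not. We will see that with high probability it reads only scheduled pairs. Below, $t$, $x$ and $y$ denote the values at the start of a round.

\begin{observation}\label{obs:rounds}
A round starts with exactly $t$ matched pairs. It has $\alpha-t$ participating applicants, all in one tier and with indices in $(x,\alpha]$. Likewise it has $\beta-t$ participating positions, all in one tier and with indices in $(y,\beta]$. The noise it reads is independent of the earlier rounds.
\end{observation}
\begin{proof}
We use induction on the rounds. Since $\alpha$ and $\beta$ never decrease, the $t$ matched applicants have index at most $\alpha$ and the $t$ matched positions have index at most $\beta$. This gives the numbers of participants. A stable matching of the participants covers the smaller side, so the round ends with $\min(\alpha,\beta)$ matched pairs.

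If $\alpha\le\beta$, the round ends with all of $a_1,\dots,a_\alpha$ matched, which justifies the update of $x$. The counter cannot jump over the last index of an applicant tier, and when it lands there, $x$ is set to that index. So $(x,\alpha]$ lies within one tier. The same holds for positions. Finally, no pair participates together twice, because one side of each round is fully matched.
\end{proof}

\begin{lemma}\label{lem:late}
With probability at least $1-2n^{-4}$, every participant of every round has index greater than $t-\theta$. In that event, all pairs of participants are scheduled.
\end{lemma}
\begin{proof}
Fix $a_i$, and suppose some round starts with $t\ge i+\theta$, as otherwise there is nothing to prove. While unmatched, $a_i$ participates in every round with $t\ge i$. A round that advances the counter by $s$ matches $s$ of its at most $\delta$ applicants. By symmetry among them, it matches $a_i$ with conditional probability at least $s/\delta$. The rounds with $i\le t<i+\theta$ advance the counter by at least $\theta-\delta=N\delta$ in total. So $a_i$ survives them all with probability at most $\prod(1-s/\delta)\le e^{-N}$. The same holds for positions, and a union bound over the $2n$ agents proves the first claim. The second follows from Observation~\ref{obs:rounds}.
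\end{proof}

\begin{theorem}\label{thm:nonadaptive}
In every tiered market, Algorithm~\ref{alg:schedule} gives each agent at most $2(\theta+\delta)=O(\log^3n)$ interviews. With probability at least $1-3n^{-2}$, the rounds use only these interviews and produce an interim stable matching.
\end{theorem}
\begin{proof}
Both indices of a pair scheduled in a round lie in $(t-\theta,t+\delta]$. They therefore differ by less than $\theta+\delta$, which gives the first claim.

There are at most $n$ rounds. So with probability at least $1-2n^{-2}-2n^{-4}\ge1-3n^{-2}$, every use of Lemma~\ref{lem:single} succeeds and the event of Lemma~\ref{lem:late} holds. Then all matched pairs have interviewed.

Take any pair $(a_i,p_j)$, and consider the first round in which one of the two is matched. By symmetry, say that $a_i$ is matched in this round, to $p$. Then $p_j$ is unmatched when the round starts. If $j\le\beta$, then $p_j$ participates. The pair does not block the matching of this round, so it does not block the final matching. If $j>\beta$ and $p_j$ is in a lower tier than $p$, then $a_i$ prefers $p$.

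Otherwise $j>\beta$ and $p_j$ is in the tier of $p$, which forces $\beta=t+\delta\ge\alpha$. So $\delta$ positions participate, and $a_i$ is content by Lemma~\ref{lem:single}. Moreover, $a_i$ and $p_j$ never interview. Indeed, this round and the earlier ones schedule only positions of index at most $\beta$, while the later ones schedule only applicants of index greater than $\alpha$. Hence $a_i$ weakly prefers $p$ to $p_j$, and the pair does not block.
\end{proof}

\section{Conclusion}

Both theorems of~\cite{ACRS} follow from short direct arguments. In the adaptive case the market splits into small blocks, which gives the optimal $O(\log n)$ interviews per agent and a linear expected total. We have not tried to optimize the constants.

Our proofs rely on a common ex-ante order on each side. We do not treat the extension to idiosyncratic pre-interview scores sketched in~\cite{ACRS}, and we do not settle the question of~\cite{BGR} for arbitrary ex-ante preferences. It would also be interesting to know whether polylogarithmically many non-adaptive interviews suffice for arbitrary public values.

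\end{document}
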